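\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\re}{\operatorname{Re}}

\title{Combinatorial threshold-linear networks with\\
$2^{n-o(n)}$ stable fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The stable fixed points of a combinatorial threshold-linear network (CTLN)
model its stored memories.  The target-free clique conjecture would have
limited their number on $n$ neurons to $3^{n/3}$, and its recent
counterexamples left the true growth rate undetermined.  We show that the
growth rate is $2$, the largest possible.  For every fixed legal pair
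$(\varepsilon,\delta)$ and every large $n$, we construct a graph on $n$
vertices that has no target-free clique and whose CTLN has at least
\[
 2^{\,n-O(n/\log n)}
\]
stable fixed points.  At the standard parameters, and at almost all others,
this network is nondegenerate.  Its stable supports realize every on--off
pattern on some set of $n-O(n/\log n)$ neurons.  They also contain a nested
chain of length $n/2-O(n/\log n)$, which is asymptotically optimal for
nondegenerate networks.  In particular, stable fixed points of CTLNs need not
be minimal.
\end{abstract}

\section{Introduction}

In a threshold-linear network, the sets of neurons active at stable fixed
points serve as a model of stored memories \cite{HahnloserSeungSlotine2003}.
A combinatorial threshold-linear network, or CTLN, allows only two synaptic
strengths, $-1+\varepsilon$ and $-1-\delta$, and a directed graph decides
which one each synapse receives
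\cite{MorrisonDegeratuItskovCurto2024,CurtoMorrison2023}.  A basic question is
how many memories such a network can hold.  A nondegenerate competitive
network on $n$ neurons has at most $2^{n-1}$ stable fixed points, whatever its
weights \cite{CurtoGenesonMorrison2019}.

For CTLNs the expected answer was exponentially smaller.  The target-free
clique conjecture identified the stable supports with the target-free cliques
of the graph
\cite{MorrisonDegeratuItskovCurto2024,CurtoGenesonMorrison2024}.  There are at
most $3^{n/3}$ of these by the theorem of Moon and Moser \cite{MoonMoser1965},
and Curto, Geneson, and Morrison \cite{CurtoGenesonMorrison2024} used this to
bound the number of stable fixed points wherever the conjecture holds.  It
holds, for example, for symmetric graphs \cite{CurtoMorrison2016}.  Geneson
\cite{Geneson2026} recently refuted the conjecture on six neurons, with
$q=\delta(1-\varepsilon)/\varepsilon$ near $29/25$, and proved it for
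$q\geq n-2$.  Liu \cite{Liu2026} then found counterexamples for every $q>1$,
with $\varepsilon$ sufficiently small.  Each of these constructions exhibits
one nonclique stable support.  They leave open whether such supports are
sporadic exceptions or can change the capacity of the model.

Let $S_n(\varepsilon,\delta)$ be the largest number of stable fixed points of
a CTLN on $n$ neurons with parameters $\varepsilon,\delta$.
Theorem~\ref{thm:main} states that, for every legal pair, there is a constant
$C$ such that
\begin{equation}\label{eq:intro}
 2^{\,n-Cn/\log n}\leq S_n(\varepsilon,\delta)\leq2^n
\end{equation}
for all large $n$.  Hence $S_n(\varepsilon,\delta)^{1/n}\to2$.  At the
exponential scale, nothing is lost by restricting the synapses to two
prescribed values.  We know of no earlier lower bound for CTLNs with base
greater than $3^{1/3}$.  Moreover, the graphs that give \eqref{eq:intro} have
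no target-free clique, so the conjecture predicts that they have no stable
fixed point at all.

The same graphs settle the minimal-support conjecture of
\cite{CurtoGenesonMorrison2024} for CTLNs.  That conjecture says that a stable
support contains no smaller fixed-point support.  It was disproved for
competitive networks with freely chosen weights in \cite{Geneson2025}.
Corollary~\ref{cor:patterns} shows that it fails for CTLNs at every legal
pair, with nested chains of asymptotically maximal length.

The construction uses feedforward chains of $\ell$ neurons, each of which
folds its input $\ell$ times.  Folding is the familiar source of exponentially
many linear pieces in deep rectifier networks
\cite{MontufarPascanuChoBengio2014,Telgarsky2016}.  Closing a chain through a
slow, almost neutral feedback loop, as in neural integrator models
\cite{Seung1996}, turns half of these pieces into stable fixed points.  There
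are two main obstacles.  First, the loop must be tuned to precision
$e^{-\Theta(\ell)}$, although no weight can be adjusted and only $o(\ell)$
extra neurons per chain can be afforded.  In Section~\ref{sec:ternary},
Hadamard matrices tune many loops at once, at a cost of six units per chain.
Second, the global inhibition in a CTLN couples all the chains, which amplify
it exponentially.  Section~\ref{sec:count} shields them from it.  Both steps
use signed weights or self-inhibition, which Section~\ref{sec:cells} shows how
to simulate in a loopless graph.

\section{Networks and stable supports}\label{sec:setup}

Write $[n]=\{1,\ldots,n\}$, and let $G$ be a loopless directed graph on $[n]$.
Its CTLN is the system
\[
 \dot x=-x+[Wx+\theta\one]_+,
 \qquad
 W_{ij}=
 \begin{cases}
 0,&i=j,\\
 -1+\varepsilon,&j\to i,\\
 -1-\delta,&j\not\to i,\ j\neq i,
 \end{cases}
\]
where $\theta>0$, $\one$ is the all-ones vector, and $[\,\cdot\,]_+$ takes the
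positive part of each coordinate.  The pair $(\varepsilon,\delta)$ is
\emph{legal} if $\delta>0$ and $0<\varepsilon<\delta/(1+\delta)$.  The
\emph{standard} pair is $(1/4,1/2)$.  We fix a legal pair throughout.  All
constants, including those implied by $O(\cdot)$, may depend on this pair and
on nothing else.

The \emph{support} of a fixed point is the set of its positive coordinates.  A
fixed point is \emph{stable} if it is locally exponentially stable.  The fixed
points with a given support form a convex set, and a stable fixed point is
isolated.  So each support carries at most one stable fixed point, which is
the upper bound in \eqref{eq:intro}.

Following \cite{Geneson2026}, we describe $G$ by its \emph{nonedge matrix}
$N$, where $N_{ij}=1$ if $j\neq i$ and $j\not\to i$, and $N_{ij}=0$ otherwise.
Every zero-one matrix with zero diagonal is the nonedge matrix of a graph.
With $J=\one\one^T$,
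\begin{equation}\label{eq:K}
 I-W=\varepsilon K,
 \qquad K=I+\beta N+tJ,
 \qquad \beta=1+\frac\delta\varepsilon>2,
 \qquad t=\frac{1-\varepsilon}\varepsilon>0.
\end{equation}
Subscripts that are sets denote principal submatrices and subvectors.  A
nonempty set $\chi$ is a \emph{target-free clique} if $N_\chi=0$ and every row
of $N$ indexed outside $\chi$ has a one in some column indexed by $\chi$.

We call a real square matrix \emph{stable} if all its eigenvalues have
positive real part.  Given a real square matrix $A$ and a vector $b$, let
$\Sigma(A,b)$ be the family of nonempty sets $\sigma$ such that $A_\sigma$ is
stable and the vector $x$ that equals $A_\sigma^{-1}b_\sigma$ on $\sigma$ and
vanishes elsewhere satisfies
\[
 x_i>0\quad(i\in\sigma),
 \qquad
 (Ax)_i>b_i\quad(i\notin\sigma).
\]
We call $x$ the \emph{equilibrium} of $\sigma$.

\begin{lemma}\label{lem:criterion}
Every $\sigma\in\Sigma(K,\one)$ is the support of a stable fixed point of the
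CTLN, for every $\theta>0$.
\end{lemma}

\begin{proof}
Let $x$ be the equilibrium of $\sigma$, and put $x^*=\theta x/\varepsilon$.
By \eqref{eq:K}, $Wx^*+\theta\one=x^*+\theta(\one-Kx)$.  This vector equals
$x^*$ and is positive on $\sigma$, and it is negative off $\sigma$.  Hence
$x^*$ is a fixed point, and the vector field is affine near it.  The linear
part is block triangular, with diagonal blocks $-\varepsilon K_\sigma$ and
$-I$.
\end{proof}

A CTLN is \emph{nondegenerate} if every principal submatrix of $I-W$ is
nonsingular and remains so when any one of its columns is replaced by $\one$.
Our proofs do not assume nondegeneracy, but it is usually automatic.  The
congruence argument below is adapted from \cite{Geneson2026}.

\begin{lemma}\label{lem:nondegenerate}
At the standard pair, and at every legal pair outside a set of measure zero,
all CTLNs are nondegenerate.
\end{lemma}

\begin{proof}
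Up to powers of $\varepsilon$, the determinants in question are those formed
from $K$.  Each is a polynomial in $\beta$ and $t$ with integer coefficients,
and setting $\beta=t=0$ shows that its constant term is one.  Countably many
such polynomials vanish only on a null set.  At the standard pair,
$\beta=t=3$, so each determinant is congruent to one modulo three.
\end{proof}

We write $\lVert\cdot\rVert$ for the maximum norm on vectors and for the
induced norm on matrices.  We use Schur complements and, for nonsingular $A$,
the identity
\begin{equation}\label{eq:rank-one}
 \det(A+uv^T)=(1+v^TA^{-1}u)\det A;
\end{equation}
see \cite{HornJohnson2013}.

A \emph{Hadamard matrix} of order $w$ is a $w\times w$ matrix $H$ with entries
$\pm1$ and $H^TH=wI$.  Sylvester's construction doubles the order, so every
power of two occurs.  Paley \cite{Paley1933} constructed order $p+1$ for
primes $p\equiv3\pmod4$ and order $2(p+1)$ for primes $p\equiv1\pmod4$.  Thus
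$2(p+1)$ occurs for every odd prime $p$.  By Ingham's theorem
\cite{Ingham1937}, the interval $[y,y+y^{2/3}]$ contains a prime for all large
$y$.  Consequently,
\begin{equation}\label{eq:hadamard}
 \text{every sufficiently large real $x$ is within $x^{3/4}$ of the order of
 a Hadamard matrix.}
\end{equation}

\section{Simulating loops and multiple edges}\label{sec:cells}

A \emph{cell of degree $d$} is a square zero-one matrix $Z$ with zero diagonal
such that $Z\one=d\one$ and $I+\beta Z$ is stable.  Zero matrices are cells of
degree zero, and a direct sum of cells of degree $d$ is a cell of degree $d$.

Let $T$ be a square matrix of nonnegative integers.  For each index $j$,
suppose we have a cell $Z_j$ of degree $T_{jj}$ whose order $\nu_j$ is at
least $T_{ij}$ for every $i\neq j$.  Replace $j$ by a \emph{class} of $\nu_j$
vertices.  The \emph{lift} of $T$ is the block matrix $N$ whose diagonal
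blocks are the $Z_j$ and whose $(i,j)$ block, for $i\neq j$, has ones in its
first $T_{ij}$ columns and zeros elsewhere.  It is a zero-one matrix with zero
diagonal.  Let $\widehat\sigma$ be the union of the classes indexed by
$\sigma$, and let $\Pi x$ be the vector that equals $x_j$ throughout class
$j$.  The next lemma is the usual reduction by an equitable partition; compare
\cite[Lemma~2.2]{Liu2026}, where all cells are zero.

\begin{lemma}\label{lem:lift}
Let $N$ be the lift of $T$, let $t'\geq0$, and put
\[
 A=I+\beta T+t'\one\nu^T,
 \qquad
 \widehat A=I+\beta N+t'J.
\]
If $A_\sigma$ is stable, then so is $\widehat A_{\widehat\sigma}$.  If
$\sigma\in\Sigma(A,\one)$ has equilibrium $x$, then
$\widehat\sigma\in\Sigma(\widehat A,\one)$ has equilibrium $\Pi x$.  If
$T\one=d\one$ and $I+\beta T$ is stable, then $N$ is a cell of degree $d$.
\end{lemma}

\begin{proof}
Each row of the $(i,j)$ block of $N$ sums to $T_{ij}$, also when $i=j$.  Hence
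$\widehat A\Pi=\Pi A$.  For the same reason, the space of vectors on
$\widehat\sigma$ that are constant on classes is invariant under
$\widehat A_{\widehat\sigma}$, which acts on it as $A_\sigma$.  Write
\[
 \widehat A_{\widehat\sigma}=\bigoplus_{j\in\sigma}(I+\beta Z_j)+F.
\]
The rows of $F$ agree within each class, so $F$ maps into this invariant
space.  On the quotient, $\widehat A_{\widehat\sigma}$ therefore induces the
same map as the stable matrix $\bigoplus_j(I+\beta Z_j)$.  This proves the
first assertion.  The second follows from $\widehat A\Pi=\Pi A$, and the third
follows by taking $t'=0$ and $\sigma$ to be the whole index set.
\end{proof}

We next need cells of positive degree.  This is an instance of realizing a
prescribed nonzero spectrum by a nonnegative integer matrix
\cite{BoyleHandelman1991,KimOrmesRoush2000}, and a related placement of
eigenvalues appears in \cite{Liu2026}.  We give a direct proof.

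\begin{lemma}\label{lem:cells}
There are integers $d\geq1$ and $s\geq d+1$ such that, for every $j\geq1$,
there is a cell of degree $dj$ and order $sj$.
\end{lemma}

\begin{proof}
Fix an integer $\mu>\beta$.  For a positive integer $Q$, let
\[
 h(\lambda)=\lambda^{\mu+2}+\lambda^{\mu+1}+Q(\mu\lambda+1)^\mu.
\]
As $Q\to\infty$, the polynomial $h/(Q\mu^\mu)$ tends to $(\lambda+1/\mu)^\mu$
locally uniformly.  By Rouch\'e's theorem, $\mu$ zeros of $h$ tend to
$-1/\mu$, and the other two are the zeros of a real quadratic
$\lambda^2+c_1\lambda+c_0$.  All the zeros sum to $-1$, so $c_1\to0$.  Since
$h(0)=Q$, we have $c_0\to+\infty$.  The last two zeros are therefore
eventually nonreal, with real part $-c_1/2\to0$.  Fix $Q$ so large that every
zero of $h$ has real part greater than $-1/\beta$.

The reversed polynomial $f(x)=1+x+Qx^2(\mu+x)^\mu$ has positive integer
coefficients in all degrees from $0$ to $\mu+2$.  Hence there is an integer
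$i_0$ with $f'\leq i_0f$ coefficientwise.  Write $g=f^d=\sum_ig_ix^i$.  We
claim that, for large $d$,
\begin{equation}\label{eq:tree}
 g_0=1,\qquad g_1=d,\qquad g_i\leq dg_{i-1}\quad(i\geq1).
\end{equation}
Indeed, $g'=df'f^{d-1}\leq di_0g$ coefficientwise, so
$ig_i\leq di_0g_{i-1}$.  This covers $i\geq i_0$.  For fixed $i$ we have
$g_i\sim d^i/i!$ as $d\to\infty$, which covers $2\leq i<i_0$.  Fix such a $d$.

By \eqref{eq:tree}, there is a rooted tree with $g_i$ vertices at depth $i$ in
which every vertex has at most $d$ children and the root has exactly $d$.  Let
$(T_0)_{uv}$ be one if $v$ is a child of $u$ and zero otherwise.  Let $e$ be
the indicator vector of the root, and set
\[
 T=T_0+(d\one-T_0\one)e^T.
\]
Then $T$ is a nonnegative integer matrix with zero diagonal and
$T\one=d\one$.  Since $T_0$ is nilpotent and $e^TT_0^i\one=g_i$, identity
\eqref{eq:rank-one} gives
\[
 \det(I-xT)=1-\sum_{i\geq0}(dg_i-g_{i+1})x^{i+1}=(1-dx)g(x).
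\]
Every eigenvalue of $T$ is thus $0$, $d$, or a zero of $h$, and $I+\beta T$ is
stable.  Lift $T$ using zero cells of order $d+1$.  By Lemma~\ref{lem:lift},
the result is a cell $Z$ of degree $d$ and some order $s\geq d+1$.  Finally,
the $j\times j$ matrix $I+\beta dJ$ is stable.  Lifting $dJ$ with every cell
equal to $Z$ gives a cell of degree $dj$ and order $sj$.
\end{proof}

The constants $d$ and $s$ are fixed from now on.

\section{A ternary network with many stable supports}\label{sec:ternary}

In this section we allow weights $0,\pm\beta$ and nonuniform inputs, and we
omit the global term $tJ$.  We begin with a single chain.  Given real numbers
$a_1,\ldots,a_\ell$, a set $\tau\subseteq[\ell]$, and a starting value $r_0$,
define
\begin{equation}\label{eq:chain}
 y_i=
 \begin{cases}
 a_i-\beta r_{i-1},&i\in\tau,\\
 0,&i\notin\tau,
 \end{cases}
 \qquad
 r_i=r_{i-1}+y_i
 \qquad(1\leq i\leq\ell).
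\end{equation}
Each $r_i$ is an affine function of $r_0$ with slope
$(1-\beta)^{|\tau\cap[i]|}$.

\begin{lemma}\label{lem:fold}
For each $\ell\geq1$, there are numbers $a_1,\ldots,a_\ell$ and numbers
$r(\tau)$, $\tau\subseteq[\ell]$, all of modulus at most $e^{O(\ell)}$, such
that the recursion \eqref{eq:chain} started at $r_0=r(\tau)$ satisfies
\[
 r_\ell=0,
 \qquad
 a_i-\beta r_{i-1}\geq2\quad(i\in\tau),
 \qquad
 a_i-\beta r_{i-1}\leq-2\quad(i\notin\tau).
\]
\end{lemma}

\begin{proof}
We work backward from $X_\ell=\{0\}$.  Given a finite set $X_i$, put
\[
 a_i=\beta\min X_i-2\beta,
 \qquad
 X_{i-1}=X_i\cup\Bigl\{\frac{a_i-r}{\beta-1}:r\in X_i\Bigr\}.
\]
Suppose that the value $r_i\in X_i$ is prescribed.  If $i\notin\tau$, take
$r_{i-1}=r_i$.  Then $a_i-\beta r_{i-1}\leq-2\beta$.  If $i\in\tau$, take
$r_{i-1}=(a_i-r_i)/(\beta-1)$.  Then
\[
 a_i-\beta r_{i-1}=\frac{\beta r_i-a_i}{\beta-1}\geq\frac{2\beta}{\beta-1}>2.
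\]
In both cases $r_{i-1}\in X_{i-1}$ and \eqref{eq:chain} holds.  Starting from
$r_\ell=0$ defines $r(\tau)=r_0$.  If the elements of $X_i$ have modulus at
most $\rho$, then $a_i$ and the elements of $X_{i-1}$ have modulus at most
$(\beta+1)\rho+2\beta$.  This gives the size bound.
\end{proof}

We now run $k$ chains in parallel.  Let $Y=[\ell]\times[k]$.  For
$\tau\subseteq Y$, write $\tau_j=\{i:(i,j)\in\tau\}$, and call $\tau$
\emph{even} if every $|\tau_j|$ is even.

\begin{lemma}\label{lem:ternary}
For each $\ell\geq1$, there are a positive integer $k\leq e^{O(\ell)}$, a set
$L$ of size $6k$ disjoint from $Y=[\ell]\times[k]$, and a matrix $M$ and an
integer vector $c$ indexed by $L\cup Y$, with the following properties.
\begin{enumerate}
\item[(i)] The matrix $M$ has zero diagonal and entries in $\{-1,0,1\}$, its
columns indexed by $Y$ are nonnegative, and $\lVert c\rVert\leq e^{O(\ell)}$.
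\item[(ii)] For every even $\tau\subseteq Y$, the set $\sigma=L\cup\tau$
belongs to $\Sigma(I+\beta M,\one-\beta c)$, and
\begin{equation}\label{eq:resolvent}
 \bigl\lVert((z+1)I+\beta M_\sigma)^{-1}\bigr\rVert\leq e^{O(\ell)}
 \qquad(\re z\geq0).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda=e^{C_0\ell}$, where $C_0$ is a large constant.  Until we fix
$C_0$, implied constants do not depend on it.  Choose powers of two
$w_1\in[\Lambda^8,2\Lambda^8]$ and $w_3\in[\Lambda^7,2\Lambda^7]$.  By
\eqref{eq:hadamard}, there is a Hadamard order $w_2$ with
$|w_2-w_1/\beta|\leq w_1^{3/4}$.  Set
\[
 \alpha=\beta^2w_1,
 \qquad
 \kappa=\frac{\beta^4w_3}{\alpha},
 \qquad
 \gamma=\frac{\alpha+1-\beta^3w_2}{\alpha}.
\]
Since $\beta>2$, these choices give
\begin{equation}\label{eq:sizes}
 \alpha\geq\Lambda^8,
 \qquad
 \frac2\Lambda\leq\kappa\leq\frac{2\beta^2}\Lambda,
 \qquad
 |\gamma|=O(\Lambda^{-2}).
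\end{equation}
The number $\kappa$ will be the gain of the slow loop, and $\gamma$ its leak.

Put $k=w_1w_2w_3$.  For $i=1,2,3$, let $H_i$ be a $k\times k$ block diagonal
matrix whose blocks are Hadamard matrices of order $w_i$, so that
$H_i^TH_i=w_iI$.  Write a vector $x$ on $L\cup Y$ as
$(\bx_1,\ldots,\bx_6,\by_1,\ldots,\by_\ell)$, with blocks of length $k$.
Define $M$ by prescribing the corresponding blocks of $Mx$:
\begin{equation}\label{eq:M}
\begin{array}{ll@{\qquad\qquad}ll}
 \bx_1:&H_1^T\bx_2-\bx_6,&
 \bx_4:&\bx_1+\by_1+\cdots+\by_\ell,\\[2pt]
 \bx_2:&-H_1\bx_1,&
 \bx_5:&-H_3\bx_4,\\[2pt]
 \bx_3:&-H_2\bx_1,&
 \bx_6:&-H_2^T\bx_3-H_3^T\bx_5,\\[2pt]
 \by_i:&\bx_1+\by_1+\cdots+\by_{i-1}.&&
\end{array}
\end{equation}
This matrix has the form required in (i).  Fix an even $\tau$, and put
$\sigma=L\cup\tau$ and $m_j=|\tau_j|$.

\medskip
\noindent\emph{Stability.}
Let $\re z\geq0$ and $\zeta=z+1$.  Deleting the block $\bx_1$ from
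$\zeta I+\beta M_\sigma$ leaves a matrix that is triangular in the order
$\by_1,\ldots,\by_\ell,\bx_2,\ldots,\bx_6$, with diagonal entries $\zeta$.  To
compute its Schur complement, we solve $(\zeta I+\beta M_\sigma)x=0$ in all
rows outside the block $\bx_1$.  In chain $j$, each index of $\tau_j$
multiplies the $j$th coordinate of the running sum $\bx_1+\by_1+\cdots$ by
$1-\beta/\zeta$.  Hence
\[
 (\bx_4)_j=-\frac\beta\zeta\Bigl(1-\frac\beta\zeta\Bigr)^{m_j}(\bx_1)_j,
 \qquad
 H_1^T\bx_2=\frac{\beta w_1}\zeta\bx_1,
 \qquad
 \bx_6=\frac{\beta^2}{\zeta^2}(w_2\bx_1+w_3\bx_4).
\]
Substitute these into the remaining block
$\zeta\bx_1+\beta H_1^T\bx_2-\beta\bx_6$, and use
\[
 \zeta^3+\alpha\zeta-\alpha-1=z(\zeta^2+\zeta+\alpha+1).
\]
We find that the Schur complement is diagonal, with entries
$\alpha\zeta^{-2}\phi_{m_j}(z)$, where
\begin{equation}\label{eq:phi}
 \phi_m(z)=\frac{z(\zeta^2+\zeta+\alpha+1)}\alpha+\gamma+\kappa\psi_m(z),
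 \qquad
 \psi_m(z)=\frac1\zeta\Bigl(1-\frac\beta\zeta\Bigr)^m.
\end{equation}
We claim that, if $C_0$ is large, then
\begin{equation}\label{eq:phi-bound}
 |\phi_m(z)|\geq\Lambda^{-1}
 \qquad(\re z\geq0,\ \ 0\leq m\leq\ell,\ \ m\text{ even}).
\end{equation}

On this half-plane $|\zeta|\geq1$, so $|\psi_m|$ and $|\psi_m'|$ are at most
$e^{O(\ell)}$.  Also $\psi_m(0)=(\beta-1)^m\geq1$, because $m$ is even.  If
$|z|\leq\Lambda^{-3/4}$, the first term of $\phi_m$ is $z+O(\alpha^{-1})$.
Then \eqref{eq:sizes} gives
\[
 \re\phi_m(z)\geq\re z+\kappa\psi_m(0)-e^{O(\ell)}\Lambda^{-7/4}
 \geq2\Lambda^{-1}-e^{O(\ell)}\Lambda^{-7/4}\geq\Lambda^{-1}.
\]
Suppose instead that $|z|\geq\Lambda^{-3/4}$.  With
$\omega=\sqrt{\alpha+3/4}$,
\[
 \zeta^2+\zeta+\alpha+1
 =\bigl(z+\tfrac32-\ii\omega\bigr)\bigl(z+\tfrac32+\ii\omega\bigr).
\]
If $|z|\leq\omega/2$, both factors have modulus at least $\omega/2$, and the
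first term of $\phi_m$ has modulus at least $|z|/4$.  If $|z|\geq\omega/2$, we
use that both factors have modulus at least $1$ and one has modulus at least
$\omega$.  The first term then has modulus at least $1/2$.  In either case
\[
 |\phi_m(z)|\geq\tfrac14\Lambda^{-3/4}-e^{O(\ell)}\Lambda^{-1}
 \geq\Lambda^{-1}.
\]
This proves \eqref{eq:phi-bound}.  Thus $\zeta I+\beta M_\sigma$ is
nonsingular whenever $\re z\geq0$, which says that $I+\beta M_\sigma$ is
stable.

\medskip
\noindent\emph{The signs along the chains.}
Take $a_i$ and $r(\cdot)$ from Lemma~\ref{lem:fold}.  Let $b^0$ vanish on $L$
and equal $a_i$ at $(i,j)\in Y$.  Let $x$ be the vector that vanishes off
$\sigma$ and satisfies $(I+\beta M_\sigma)x_\sigma=b^0_\sigma$.  By
\eqref{eq:M}, chain $j$ obeys \eqref{eq:chain} for the set $\tau_j$, with
$r_0=(\bx_1)_j$ and $(\bx_4)_j=-\beta r_\ell$.  Eliminating the other blocks
as above, now at $\zeta=1$, reduces row $j$ of the block $\bx_1$ to
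\[
 \gamma r_0+\kappa r_\ell=0.
\]
Since $r_\ell=(\beta-1)^{m_j}(r_0-r(\tau_j))$, we obtain
\[
 |r_0-r(\tau_j)|=\frac{|\gamma\,r(\tau_j)|}{|\phi_{m_j}(0)|}
 \leq e^{O(\ell)}\Lambda^{-1}.
\]
For large $C_0$, each quantity $a_i-\beta r_{i-1}$ therefore differs by at
most one from its value in Lemma~\ref{lem:fold}.  Hence
\begin{equation}\label{eq:margins}
 x_u\geq1\quad(u\in\tau),
 \qquad
 ((I+\beta M)x)_u-b^0_u\geq1\quad(u\in Y\setminus\tau).
\end{equation}
Now fix $C_0$.  From here on, $\Lambda$, $k$, and $\lVert M\rVert$ are at most
$e^{O(\ell)}$.

\medskip
\noindent\emph{The bound \eqref{eq:resolvent}.}
The triangular matrix left after deleting $\bx_1$ has an inverse of norm at
most $e^{O(\ell)}$.  Indeed, forward substitution along a chain loses a factor
of at most $(1+\beta)^\ell$, and each of the five later blocks loses at most
$1+\beta\lVert M\rVert$.  By \eqref{eq:phi-bound}, the inverse of the Schur
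complement has norm at most $|\zeta|^2\Lambda$.  Block inversion gives
\eqref{eq:resolvent} when $|\zeta|\leq2\beta\lVert M\rVert$.  For larger
$|\zeta|$, the Neumann series bounds the norm by $2$.

\medskip
\noindent\emph{The input vector.}
By \eqref{eq:resolvent}, there is a number $R_1\leq e^{O(\ell)}$ with
$R_1\geq\lVert x\rVert+1$ for all even $\tau$.  Let $\one_L$ be the indicator
vector of $L$, and put
\[
 b=b^0+R_1(I+\beta M)\one_L.
\]
Replacing $b^0$ by $b$ replaces $x$ by $x+R_1\one_L$.  The new vector is at
least one throughout $\sigma$, and the second inequality in \eqref{eq:margins}
persists.  Replacing $b$ by $R_2b$ raises both margins to at least $R_2$.
Choose an integer vector $c$ with $\lVert\one-\beta c-R_2b\rVert\leq\beta$.
By \eqref{eq:resolvent}, passing from $R_2b$ to $\one-\beta c$ changes the
margins by at most $e^{O(\ell)}$, independently of $R_2$ and $\tau$.  A
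suitable $R_2\leq e^{O(\ell)}$ therefore keeps them positive, and then
$\lVert c\rVert\leq e^{O(\ell)}$.  This proves (i) and (ii).
\end{proof}

\section{The number of stable fixed points}\label{sec:count}

The next lemma places many independent copies of a ternary network inside one
CTLN.  An index with a nonnegative column costs exactly one neuron.  The proof
uses a large set of passive vertices to dominate a rank-one term, a device
that also appears in \cite[Lemma~2.3]{Liu2026}.  Here that set must be a
vanishing fraction of the network, which is made possible by one shared
self-inhibiting unit.

\begin{lemma}\label{lem:embed}
There is a constant $C_1$ with the following property.  Let $M$ be a matrix
with zero diagonal and entries in $\{-1,0,1\}$, indexed by a disjoint union
$L\cup Y$, whose columns indexed by $Y$ are nonnegative.  Let $c$ be an
integer vector, let $\mathcal F$ be a family of subsets of $Y$, and let
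$\Gamma\geq\max\{2,|L|+|Y|,\lVert c\rVert\}$.  Suppose that every
$\tau\in\mathcal F$ satisfies
\[
 L\cup\tau\in\Sigma(I+\beta M,\one-\beta c),
 \qquad
 \bigl\lVert((z+1)I+\beta M_{L\cup\tau})^{-1}\bigr\rVert\leq\Gamma
 \quad(\re z\geq0).
\]
Let $B\geq2$ and $n$ be integers with
\begin{equation}\label{eq:n-large}
 n\geq B(|Y|+s|L|+1)+\Gamma^{C_1}.
\end{equation}
Then there is a graph on $n$ vertices that has no target-free clique, and
whose vertex set contains $B$ disjoint copies of $Y$ and a set $V_0$ disjoint
from them, such that the union of $V_0$ with any choice of one member of
$\mathcal F$ in each copy belongs to $\Sigma(K,\one)$.
\end{lemma}

\begin{proof}
Again let $\re z\geq0$ and $\zeta=z+1$.  For $\tau\in\mathcal F$, let $y^\tau$
be the equilibrium of $L\cup\tau$, and put
\[
 \eta^\tau(z)=-\beta(\zeta I+\beta M_{L\cup\tau})^{-1}
 (M_{L\cup\tau}\one+c_{L\cup\tau}).
\]
We have $\lVert y^\tau\rVert=O(\Gamma^2)$.  The identity
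$\zeta(\zeta I+A)^{-1}=I-A(\zeta I+A)^{-1}$ gives
$\lVert\zeta\eta^\tau(z)\rVert=O(\Gamma^3)$.  We may therefore choose a
multiple $D$ of $d$, with $\Gamma\leq D=O(\Gamma^4)$, such that
$\Omega=1+\beta D$ satisfies
\begin{equation}\label{eq:Omega}
 (\beta d+ts)\sum_j|\zeta\eta^\tau_j(z)|\leq t\Omega,
 \qquad
 d\sum_jy_j^\tau\leq\frac\Omega2
\end{equation}
for all such $\tau$ and $z$.

\medskip
\noindent\emph{The graph.}
Take an index set consisting of a \emph{shield} $0$, a \emph{reservoir} $R$
with $|R|\geq B$, and $B$ copies of $L\cup Y$.  The size of $R$ is chosen at
the end.  Define $\widetilde M$ to equal $M$ within each copy, to have entries
\[
 \widetilde M_{00}=D,
 \qquad
 \widetilde M_{i0}=D+c_i\quad\text{for $i$ in any copy},
\]
and to vanish elsewhere.  Let $u$ equal $d$ on the copies of $L$ and zero
elsewhere, and set
\[
 T=\widetilde M+\one u^T.
\]
Column $0$ of $T$ has integer entries in $[0,2D]$ and diagonal entry $D$.  A
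column from a copy of $L$ has entries in $\{d-1,d,d+1\}$ and diagonal entry
$d$.  Every other column has entries in $\{0,1\}$ and diagonal entry zero.

By Lemma~\ref{lem:cells}, we can lift $T$ as follows.  For the shield, use
$Z'\oplus Z'$, where $Z'$ is a cell of degree $D$ and order $sD/d$.  For each
index in a copy of $L$, use a cell of degree $d$ and order $s$.  For all other
indices, use the zero cell of order one.  Let $N$ be the lift, and let $V_0$
be the union of the classes of the shield, the reservoir, and the copies of
$L$.  The matrix $A$ of Lemma~\ref{lem:lift}, with $t'=t$, is
\[
 A=P+\one v^T,
 \qquad P=I+\beta\widetilde M,
 \qquad v=\beta u+t\nu>0.
\]
Note that $v_j=t$ on $R$ and $v_j\leq\beta d+ts$ on the copies.

\medskip
\noindent\emph{The equilibria.}
Choose $\tau_1,\ldots,\tau_B\in\mathcal F$.  Let $\sigma$ consist of the
shield, the reservoir, and $L\cup\tau_a$ in copy $a$ for each $a\in[B]$.
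Define $y$ to be $1/\Omega$ at the shield, $1$ on $R$, and $y^{\tau_a}/\Omega$
on copy $a$.  Then $Py$ equals one at the shield and on $R$.  At index $i$ of
copy $a$,
\[
 (Py)_i=\frac{\beta(D+c_i)+((I+\beta M)y^{\tau_a})_i}{\Omega},
\]
which equals one if $i\in L\cup\tau_a$ and exceeds one otherwise.  Hence
$x=y/(1+v^Ty)$ is positive on $\sigma$, vanishes off $\sigma$, and satisfies
$(Ax)_i=1$ on $\sigma$ and $(Ax)_i>1$ off $\sigma$.

\medskip
\noindent\emph{Stability.}
The matrix $P_\sigma$ is block triangular with stable diagonal blocks.  By
\eqref{eq:rank-one},
\[
 \det(zI+A_\sigma)=(1+v_\sigma^T\xi)\det(zI+P_\sigma),
 \qquad
 \xi=(zI+P_\sigma)^{-1}\one,
\]
so it suffices to show that $1+v_\sigma^T\xi\neq0$ when $\re z\geq0$.  The
vector $\xi$ equals $1/(z+\Omega)$ at the shield and $1/\zeta$ on $R$.  On
copy $a$ it equals
\[
 (\zeta I+\beta M_{L\cup\tau_a})^{-1}\,
 \frac{\zeta\one-\beta c_{L\cup\tau_a}}{z+\Omega}
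 =\frac{\one+\eta^{\tau_a}(z)}{z+\Omega}.
\]
With $\bar v=\sum_{j\in\sigma\setminus R}v_j>0$, it follows that
\[
 \zeta(1+v_\sigma^T\xi)
 =\zeta+t|R|+\bar v\,\frac{z+1}{z+\Omega}
 +\frac1{z+\Omega}\sum_{a=1}^B\sum_jv_j\zeta\eta_j^{\tau_a}(z).
\]
The third term has positive real part, since
\[
 \re\bigl[(z+1)(\bar z+\Omega)\bigr]=|z|^2+(1+\Omega)\re z+\Omega>0.
\]
By \eqref{eq:Omega} and $|z+\Omega|\geq\Omega$, the last term has modulus at
most $tB\leq t|R|$.  The right side thus has real part at least one.  So
$\sigma\in\Sigma(A,\one)$, and Lemma~\ref{lem:lift} gives
$\widehat\sigma\in\Sigma(K,\one)$ with equilibrium $\Pi x$.

\medskip
\noindent\emph{Removing the target-free cliques.}
All rows of $N$ indexed by $R$ have the same support $U_0$, consisting of the
first $d$ vertices of each class that comes from a copy of $L$.  Given a row
of the first summand of $Z'\oplus Z'$ and a row of the second, form the union
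of $U_0$ with the supports of these two rows of $Z'\oplus Z'$.  Let
$\mathcal U$ consist of these $(sD/d)^2$ sets together with $R$.  Write $y(U)$
for the sum of the coordinates of $\Pi y$ over $U$.  Then
\begin{equation}\label{eq:heavy}
 \beta\bigl(y(U)-y(U_0)\bigr)>1
 \qquad(U\in\mathcal U).
\end{equation}
For $U=R$, this holds because $y(R)\geq B\geq2$ and, by \eqref{eq:Omega},
$y(U_0)\leq B/2$.  For the other sets, the left side is
$2\beta D/(1+\beta D)$.

For each $U\in\mathcal U$, add three cyclically ordered vertices.  In the
enlarged matrix $N$, the row of each has ones on $U$ and at its cyclic
predecessor, and all other new entries are zero.  Extend $\Pi x$ by zero.  If
$w$ is a new vertex attached to $U$ and $\rho\in R$, then
\[
 (K\Pi x)_w-(K\Pi x)_\rho
 =\frac{\beta y(U)-\beta y(U_0)-1}{1+v^Ty}>0
\]
by \eqref{eq:heavy}.  Since $(K\Pi x)_\rho=1$, the set $\widehat\sigma$ still
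belongs to $\Sigma(K,\one)$.

Suppose that the enlarged graph has a target-free clique $\chi$.  We claim
that $\chi$ is disjoint from some $U\in\mathcal U$.  If $\chi$ meets $U_0$,
then it misses $R$, because $N_\chi=0$.  Otherwise, choose a row in each
summand of $Z'\oplus Z'$, indexed by a vertex of $\chi$ whenever $\chi$ meets
that summand.  Then $\chi$ misses the supports of both rows, which proves the
claim.  Consider the three vertices attached to this $U$.  Since $N_\chi=0$,
at most one of them lies in $\chi$.  Since $\chi$ is target-free and misses
$U$, each one outside $\chi$ has its predecessor in $\chi$.  At least two
therefore lie in $\chi$, a contradiction.

Finally, the number of vertices is
\[
 B(|Y|+s|L|)+|R|+\frac{2sD}d+3\Bigl(1+\frac{s^2D^2}{d^2}\Bigr).
\]
The last two terms are $O(\Gamma^8)$, so their sum is at most $\Gamma^{C_1}$
for a suitable $C_1$.  By \eqref{eq:n-large}, we can choose $|R|\geq B$ to
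make the total exactly $n$.
\end{proof}

\begin{theorem}\label{thm:main}
For every legal pair $(\varepsilon,\delta)$, there are constants $C$ and $n_0$
such that the following holds for all $n\geq n_0$.  There are a graph $G$ on
$n$ vertices with no target-free clique and pairwise disjoint vertex sets
$V_0,V_1,\ldots,V_p$, where $V_1,\ldots,V_p$ have a common even size $\ell$
and
\begin{equation}\label{eq:count}
 p(\ell-1)\geq n-\frac{Cn}{\log n},
\end{equation}
such that, for every $\theta>0$ and every choice of subsets
$\tau_i\subseteq V_i$ of even size,
\[
 V_0\cup\tau_1\cup\cdots\cup\tau_p
\]
is the support of a stable fixed point of the CTLN of $G$.  Consequently,
\[
 2^{\,n-Cn/\log n}\leq S_n(\varepsilon,\delta)\leq2^n,
 \qquad
 \lim_{n\to\infty}S_n(\varepsilon,\delta)^{1/n}=2.
\]
At the standard pair, and at almost every legal pair, this CTLN is
nondegenerate.
\end{theorem}

\begin{proof}
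Take $k$, $M$, and $c$ from Lemma~\ref{lem:ternary}, and let $\mathcal F$ be
the family of even subsets of $Y$.  The hypotheses of Lemma~\ref{lem:embed}
hold with some $\Gamma\leq e^{O(\ell)}$.  Put
\[
 m=|Y|+s|L|+1\leq k(\ell+6s+1).
\]
Since $\Gamma^{C_1}+m\leq e^{O(\ell)}$, there is a constant $c_*>0$ such that
the choice $\ell=2\lfloor c_*\log n\rfloor$ gives $\Gamma^{C_1}+m\leq\sqrt n$
for all large $n$.  Let
\[
 B=\Bigl\lfloor\frac{n-\Gamma^{C_1}}m\Bigr\rfloor\geq\frac{n-\sqrt n}m\geq2.
\]
Then \eqref{eq:n-large} holds, and we let $G$ and $V_0$ be given by
Lemma~\ref{lem:embed}.  Let $V_1,\ldots,V_p$ be the $p=Bk$ sets
$[\ell]\times\{j\}$ in the $B$ copies of $Y$.  By Lemmas~\ref{lem:embed}
and~\ref{lem:criterion}, all the stated sets support stable fixed points.
There are $2^{p(\ell-1)}$ of them, and
\[
 p(\ell-1)\geq(n-\sqrt n)\,\frac{\ell-1}{\ell+6s+1}
 =n-O\Bigl(\frac n{\log n}\Bigr).
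\]
This proves \eqref{eq:count} and the lower bound.  The upper bound was noted
in Section~\ref{sec:setup}, and the last assertion is
Lemma~\ref{lem:nondegenerate}.
\end{proof}

\begin{corollary}\label{cor:patterns}
The CTLN of Theorem~\ref{thm:main} has the following properties.
\begin{enumerate}
\item[(i)] There is a set $X$ of at least $n-Cn/\log n$ neurons such that
every subset of $X$ is the intersection of $X$ with the support of a stable
fixed point.
\item[(ii)] There is a strictly increasing chain of more than
$(n-Cn/\log n)/2$ supports of stable fixed points.
\end{enumerate}
In particular, the minimal-support conjecture fails for CTLNs at every legal
pair.  In a nondegenerate CTLN on $n$ neurons, a chain as in (ii) has at most
$\lceil n/2\rceil$ members.
\end{corollary}

\begin{proof}
For (i), obtain $X$ from $V_1\cup\cdots\cup V_p$ by deleting one vertex of
each $V_i$.  The deleted vertex can be used to make $|\tau_i|$ even.  For
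(ii), start from $V_0$ and repeatedly add two unused vertices of one $V_i$.
This gives $p\ell/2+1$ nested supports.  In a nondegenerate competitive
network, two supports of stable fixed points cannot differ by exactly one
neuron \cite[Section~2]{CurtoGenesonMorrison2019}, which gives the upper
bound.
\end{proof}

The graph in Theorem~\ref{thm:main} depends on $(\varepsilon,\delta)$.  Some
dependence is unavoidable, since a nondegenerate CTLN with $q\geq n-2$ has
only cliques as stable supports \cite{Geneson2026}.  The theorem concerns
local stability and gives no lower bound on the sizes of the basins of
attraction.  It also leaves open the exact order of
$n-\log_2S_n(\varepsilon,\delta)$, which at the standard pair lies between $1$
and $O(n/\log n)$.

\end{document}
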